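\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\title[Volumes and pluricanonical pencils]{Canonical volumes of threefolds\\ with a pluricanonical pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every complex projective threefold of general type satisfies
$\Vol(X)\ge 2(P_m-1)/(m(m+1)(m+2))$ for all $m\ge1$. This determines the
minimal volume of threefolds with a bicanonical, tricanonical or
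four-canonical pencil: the three values are $1/12$, $1/30$ and $1/60$.
The proof rests on an inequality between multiplicity and discrepancy at a
terminal point, and involves no enumeration of baskets. As an application,
a threefold of general type with two independent holomorphic two-forms has
volume at least $1/360$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A moving pluricanonical system forces a lower bound on the canonical
volume, and the bound is stronger when the system has low degree. Such
estimates are the geometric input to the explicit classification of
threefolds of general type. We prove one inequality valid in every degree,
and show that it gives the exact minimum for pencils of degree two, three
and four.

All varieties are defined over $\CC$. Let $X$ be a projective threefold of
general type with canonical singularities. Its plurigenera, volume and
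pluricanonical section index are
\[
P_m=h^0(X,mK_X),\qquad
\Vol(X)=\lim_{m\to\infty}\frac{6P_m}{m^3},\qquad
\delta(X)=\min\{m\ge1:P_m\ge2\}.
\]
Hodge numbers are those of a resolution. The main result is as follows.

\begin{theorem}\label{thm:main}
Let $X$ be a projective threefold of general type with canonical
singularities. Then, for every $m\ge1$,
\begin{equation}\label{eq:main}
\Vol(X)\ge\frac{2(P_m-1)}{m(m+1)(m+2)}.
\end{equation}
Equality is attained for each of the pairs
\[
(m,P_m)=(1,2),\ (2,2),\ (2,3),\ (3,2),\ (4,2),\ (4,3).
\]
Whenever equality holds, a general $m$-canonical divisor on the canonical
model is prime and is birational to a minimal surface with $K^2=2P_m-3$.
\end{theorem}

For the first moving system this gives the following statement.

\begin{theorem}\label{thm:delta}
The minimal volume of a threefold of general type with $\delta(X)=2$, $3$
or $4$ is, respectively,
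\[
\frac1{12},\qquad\frac1{30},\qquad\frac1{60}.
\]
For $\delta(X)=5,6,7,8$, the volume is at least $1/105$, $1/168$, $1/252$,
$1/360$, respectively.
\end{theorem}

We give two applications in which no pencil is assumed.

\begin{theorem}\label{thm:bigenus}
Let $X$ be as in Theorem~\ref{thm:main}, with $P_2>0$. Then
$\Vol(X)\ge1/168$. If also $\chi(\OO_X)\le1$, then $\Vol(X)\ge1/60$, and
this bound is sharp.
\end{theorem}

\begin{theorem}\label{thm:forms}
Let $X$ be as in Theorem~\ref{thm:main}, with $h^{2,0}(X)\ge2$; this
holds, in particular, if $\chi(\OO_X)\ge3$. Then $\Vol(X)\ge1/360$. If
also $P_3=0$, then $\Vol(X)>1/150$.
\end{theorem}

The minimal volume for $\delta(X)=1$ is $1/3$, by a theorem of Chen
\cite{Ch07}. Chen--Chen organized the general problem according to the
value of $\delta(X)$ \cite{CC1,CC2,CC3}. Their lower bounds are $1/14$,
$1/36$ and $1/90$ for $\delta(X)=2,3,4$, and $1/504$ for $\delta(X)=8$
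\cite[Theorem 4.1]{CC3}. For $P_m=3$ their general estimate is
$3/(2m^2(m+1))$ \cite[Corollary 3.3]{CC3}. These bounds leave a gap below
the volumes of Iano-Fletcher's hypersurfaces \cite{IF}, and
Theorem~\ref{thm:delta} closes it for $\delta(X)\le4$.

The bound $1/30$ was known under two other hypotheses. Chen--Chen proved
it for $\chi(\OO_X)\le0$ \cite{CC0}, and Bie--Du--Yu proved it for
$p_g>0$ \cite[Theorem 1.1]{BDYpg}. Without any hypothesis the minimal
volume is $1/420$. This is due to Chen--Chen for $\chi(\OO_X)\le1$
\cite{CC2}, to Chen--Jiang for $\chi(\OO_X)\notin\{2,3\}$ \cite{CJ}, and
to Bie--Du--Yu in the two remaining cases \cite[Theorem 1.1]{BDY}. The
last proof starts from a computer enumeration of baskets.
Theorem~\ref{thm:forms} gives a larger bound for $\chi(\OO_X)=3$ without
such an enumeration.

We claim sharpness only where it is stated above. For $m=1$ and
$p_g\ge3$, the bounds of \cite{Ch07,CHJ} are stronger than
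\eqref{eq:main}. For $P_m=2$ and $m\ge9$, so is the universal bound
$1/420$.

To prove Theorem~\ref{thm:main} we restrict to a general moving surface,
as in \cite{Ch07,CC3}. Ordinary adjunction suffices unless a certain
integer on that surface equals one. In that case, every exceptional
divisor which cuts a curve of positive canonical degree on the surface has
discrepancy $a<1$. The new step is Proposition~\ref{prop:local}: the
linear system has multiplicity at least $2a$ along such a divisor. We
prove it by extracting the divisor and bounding its self-intersection on
the index-one cover. Yu \cite{Yu} and Bie--Du--Yu
\cite[Section 3 and Lemma 5.9]{BDYpg} used the characters of this cover to
test marked curves at individual baskets. We use the same congruences, at
all terminal points at once.

Theorem~\ref{thm:forms} also uses the degeneracy divisor of two
two-forms. Its Hodge pairing and the bound on its degree are taken from
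\cite{BDY}, and we include their proofs. The polar inequality of
\cite[Proposition 3.5]{Yu} (see also \cite[Proposition 2.1]{BDYpg}) lifts
squares of two-forms from a pluricanonical divisor. We lift them from an
arbitrary divisor, and apply this to the degeneracy divisor.

Section~\ref{sec:prelim} fixes notation and recalls adjunction and the
terminal singularities that we need. Section~\ref{sec:local} proves the
multiplicity inequality. Theorems~\ref{thm:main}--\ref{thm:bigenus} are
proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:forms} in
Section~\ref{sec:forms}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Models and moving surfaces}\label{sec:models}

We follow the terminology of \cite{KM}. Let $Y$ be a projective
$\QQ$-factorial terminal minimal model of $X$, so that
$V:=\Vol(X)=K_Y^3$. Fix $m\ge1$ with $P_m\ge2$, and let $Z$ be the fixed
part of $|mK_Y|$. Choose a projective resolution $\pi:W\to Y$ on which the
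strict transform $|M|$ of the moving part is free. Let $E_i$ be the
exceptional prime divisors, and write
\begin{equation}\label{eq:ab}
K_W=\pi^*K_Y+\sum_i a_iE_i,\qquad
m\pi^*K_Y\sim_\QQ M+\pi_*^{-1}Z+\sum_i b_iE_i.
\end{equation}
Here $a_i>0$ is the discrepancy of $E_i$, and $b_i\ge0$ is its coefficient
in the pullback of a general member of $|mK_Y|$.

Let $F$ be a connected component of a general member of $|M|$. It is a
smooth surface of general type, and $M\equiv dF$ for an integer $d\ge1$.
If the image of $|M|$ has dimension at least two, then $d=1$. If the image
is a curve, then $d\ge P_m-1$. Let $\sigma:F\to S$ be the morphism to the
minimal model, and put
\[
A=\sigma^*K_S,\qquad D=\pi^*K_Y|_F,\qquad N=M|_F.
\]
These three divisors are nef, and $A^2\ge1$. We write $K_F-A$ for the
effective $\sigma$-exceptional divisor in this class. Since $|M|$ is free,
we may assume that $F$ contains none of finitely many curves fixed in
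advance.

\subsection{Adjunction and restriction}

\begin{lemma}[Adjunction]\label{lem:adj}
Let $\rho:W\to U$ be a birational morphism of projective threefolds, with
$W$ smooth and $U$ normal and $\QQ$-factorial. Let $F\subset W$ be a
smooth surface of general type which is not contracted by $\rho$, let
$F_U$ be its image, and define $A$ as above. Then
\[
\rho^*(K_U+F_U)|_F\sim_\QQ A+H,\qquad H\ge0,
\]
where every component of $H$ is $\sigma$-exceptional or lies in a
$\rho$-exceptional divisor.
\end{lemma}

\begin{proof}
Put
\[
H=\bigl(\rho^*(K_U+F_U)-K_W-F\bigr)\big|_F+(K_F-A).
\]
Only effectivity requires proof. Let $\nu:F\to G$ be the morphism to the
normalization of $F_U$. The pushforward of the first summand is the
different, which is effective \cite[Section 4.1]{Ko}. Hence
$\nu_*H\ge0$. Over $G$ we have $-H\equiv A$, which is nef. The negativity
lemma \cite[Lemma 3.39]{KM} gives $H\ge0$.
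\end{proof}

We deduce the usual restriction inequalities; compare \cite{CC3,CHJ}.

\begin{lemma}[Restriction]\label{lem:restr}
In the notation of Section~\ref{sec:models},
\[
mV=dD^2+K_Y^2Z,\qquad (m+d)D^2\ge d\,AD,\qquad (m+d)AD\ge dA^2.
\]
\end{lemma}

\begin{proof}
We have $mK_Y\equiv dF_Y+Z$, where $F_Y=\pi(F)$. Intersecting with $K_Y^2$
gives the equality. Also $(m+d)K_Y\equiv d(K_Y+F_Y)+Z$, so
Lemma~\ref{lem:adj} gives
\[
(m+d)D\equiv dA+dH+\pi^*Z|_F.
\]
The last two terms are effective. Intersect with the nef divisors $D$ and
$A$.
\end{proof}

\subsection{Terminal points and characters}\label{sec:terminal}

Let $P\in Y$ be a point of index $r\ge2$. The analytic germ $(Y,P)$ is the
quotient of its index-one cover $\widetilde Y=(\Phi=0)\subset\CC^4$ by
$\mu_r$, acting freely away from the origin. If $r\ge3$, Mori's
classification \cite{Mo}, \cite[Section 6]{Re} gives coordinates
$x,y,z,u$ of one of the following types:
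\begin{equation}\label{eq:types}
\begin{array}{c|c|c}
\text{type}&\Phi&\text{characters of }(x,y,z,u)\\\hline
cA/r&xy-g(z^r,u)&(k,-k,1,0),\quad (k,r)=1\\
cD/3&x^2+y^3+y\,g_1(z,u)+g_2(z,u)&(0,2,1,1)\\
cAx/4&x^2+y^2+g(z,u),\quad g\in(z,u)^2&(1,3,1,2).
\end{array}
\end{equation}
The equation $\Phi$ is semi-invariant. Cyclic quotient points are included
in the first row, with $g=u$. In each row the residue generator $\omega$
of $K_{\widetilde Y}$ has character one.

Let $E\subset W$ be a prime divisor with centre $P$ and discrepancy $a$.
For a nonzero semi-invariant function $h$ on $\widetilde Y$, put
\[
v(h)=\frac1r\operatorname{ord}_E(h^r)\in\frac1r\ZZ.
\]
This value is additive on products and positive on nonunits. For functions
of the same character, $v(h+h')\ge\min\{v(h),v(h')\}$, with equality if
the two values differ. Suppose that $h$ has character $j$ in one of the
cases \eqref{eq:types}. Then $h\omega^{-j}$ descends to a meromorphic
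section of $-jK_W$, whose order along $E$ is $v(h)-ja$. Therefore
\begin{equation}\label{eq:cong}
v(h)\equiv ja\pmod{\ZZ}.
\end{equation}

\section{Divisors of discrepancy less than one}\label{sec:local}

In this section $E$ is one of the divisors $E_i$, with $a=a_i<1$, and
$b=b_i$. The singularities of $Y$ are isolated, and discrepancies over the
locus where $K_Y$ is Cartier are positive integers. Thus the centre of $E$
is a point $P$ of index $r\ge2$, and $ra$ is an integer.

\subsection{The extraction and its degree}

\begin{lemma}[Extraction]\label{lem:extract}
There is a projective birational morphism $\tau:U\to Y$, with $U$ normal
and $\QQ$-factorial, whose exceptional locus is the birational transform
$E_U$ of $E$. The divisor $-E_U$ is $\tau$-ample.
\end{lemma}

\begin{proof}
It suffices to construct $\tau$ over a Zariski neighbourhood of $P$. There
a general member $\Sigma\in|-K_Y|$ has Du Val singularities
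\cite[(6.4)]{Re}, so $(Y,\Sigma)$ is plt \cite[Theorem 5.50]{KM}. The
coefficient of $E$ in $\pi^*\Sigma$ is positive, because $K_Y$ is not
Cartier at $P$. It is congruent to $a$ modulo $\ZZ$, because $K_Y+\Sigma$
is Cartier. Hence it is at least $a$.

Let $L$ be an effective Cartier divisor through $P$ having no component in
common with $\Sigma$. For small rational $\varepsilon>0$ the pair
$(Y,(1-\varepsilon)\Sigma+\varepsilon L)$ is klt, and $E$ has discrepancy
at most $\varepsilon(a-1)<0$ with respect to it. A divisor of nonpositive
discrepancy over a klt pair is the only exceptional divisor on some
$\QQ$-factorial projective birational model
\cite[Corollary 1.4.3]{BCHM}. Since $Y$ is $\QQ$-factorial, the
exceptional locus is then $E_U$, and $-E_U$ is relatively ample.
\end{proof}

A divisor which is exceptional over $W$ has discrepancy at least one over
$Y$. Further blowups therefore add no divisor with $a<1$, and we assume
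from now on that $W$ dominates the extraction of each such divisor. We
write $\rho:W\to U$ for the resulting morphism.

A nonzero semi-invariant $h$ defines a $\QQ$-Cartier Weil divisor on the
germ $(Y,P)$. Let $G_h$ be its strict transform on $U$. It is effective,
does not contain $E_U$, and satisfies $G_h\equiv-v(h)E_U$ over the germ.

\begin{lemma}[Degrees on the extraction]\label{lem:degree}
\leavevmode
\begin{enumerate}
\item[(a)] Let $C\subset E_U\cap G_h$ be an irreducible curve which is not
contained in the singular locus of $U$. Then $-E_UC\le v(h)E_U^3$.
\item[(b)] Give $x,y,z,u$ positive rational weights $w_1,\dots,w_4$, each
at most the value of $v$ on that coordinate. Let $w(\Phi)$ be the least
weight of a monomial of $\Phi$. Then
\[
E_U^3\le\frac{w(\Phi)}{r\,w_1w_2w_3w_4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The effective rational cycle $G_h\cdot E_U$ contains $C$ with
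coefficient at least one. Its degree with respect to the relatively ample
divisor $-E_U$ is $v(h)E_U^3$.

(b) Let $\widetilde\tau:\widetilde U\to\widetilde Y$ be the normalized
base change of $\tau$, and let $\widetilde E$ be the pullback of $E_U$.
Then $-\widetilde E$ is relatively ample and $\widetilde E^3=rE_U^3$. For
large and divisible $t$, the ideal
$J_t=\widetilde\tau_*\OO(-t\widetilde E)$ has colength
$rE_U^3\,t^3/6+O(t^2)$. It contains the ideal $I_t$ generated by the
monomials of weight at least $t$. The graded ring of the filtration
$I_\bullet$ is $\CC[x,y,z,u]$ modulo the initial form of $\Phi$. Hence
$I_t$ has colength
\[
\frac{w(\Phi)}{w_1w_2w_3w_4}\cdot\frac{t^3}6+O(t^2).
\]
Comparing the two colengths proves the inequality.
\end{proof}

\subsection{The multiplicity inequality}

\begin{proposition}[Multiplicity and discrepancy]\label{prop:local}
Suppose that $d=1$, that $a<1$, and that $A\cdot E|_F>0$. Then
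\[
b\ge2a.
\]
\end{proposition}

\begin{proof}
We fix coordinates on $\widetilde Y$, as in \eqref{eq:types} if $r\ge3$,
before choosing $F$. Let $\Gamma$ be a component of $E\cap F$ with
$A\Gamma\ge1$, and put $C=\rho(\Gamma)$. Let $Z_U$ be the strict transform
of $Z$. Since $F$ is general, $\rho$ is an isomorphism at the generic
point of $\Gamma$, and $C$ is contained in none of $Z_U$, $G_x$, $G_y$.

Put $c=b-a$. Then
\[
K_U+F_U+Z_U=\tau^*(K_Y+F_Y+Z)-cE_U.
\]
The curve $\Gamma$ is not a component of the divisor $H$ of
Lemma~\ref{lem:adj}, so $(K_U+F_U)C\ge A\Gamma\ge1$. As $Z_UC\ge0$, we
obtain $c\,(-E_UC)\ge1$. In particular $c>0$, and
Lemma~\ref{lem:degree}(a) gives
\begin{equation}\label{eq:test}
c\,v(h)\,E_U^3\ge1\qquad\text{whenever }C\subset G_h.
\end{equation}
Let $f$ be a semi-invariant equation on $\widetilde Y$ for the preimage of
$F_Y+Z$. Then $v(f)=b$ and $C\subset G_f$, so
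\begin{equation}\label{eq:testf}
c\,b\,E_U^3\ge1.
\end{equation}

Assume that $b<2a$, that is, $c<a$. The numbers $n=ra$ and $rc$ are
integers, and
\begin{equation}\label{eq:n}
1\le rc\le n-1\le r-2.
\end{equation}
Thus $r\ge3$, and $P$ has one of the types \eqref{eq:types}. We derive a
contradiction for each of them.

\medskip
\noindent\textbf{The type $cD/3$.}
Here $a=2/3$, $c=1/3$ and $b=1$. By \eqref{eq:cong}, the values of
$x,y,z,u$ are at least $1,\frac13,\frac23,\frac23$. For these weights the
monomial $y^3$ gives $w(\Phi)\le1$, so Lemma~\ref{lem:degree}(b) gives
$E_U^3\le9/4$. Then $cbE_U^3\le3/4$, contrary to \eqref{eq:testf}.

\medskip
\noindent\textbf{The type $cAx/4$.}
If $a=1/2$, then \eqref{eq:cong} gives $b\in\frac12\ZZ$, which is
incompatible with $0<c<a$. Thus $a=3/4$, $c\le1/2$ and $b\le5/4$. By
\eqref{eq:cong},
\[
v(x)\ge\tfrac34,\qquad v(z)\ge\tfrac34,\qquad v(u)\ge\tfrac12,\qquad
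v(y)\equiv\tfrac14\pmod\ZZ.
\]
A monomial of $g$ has character two and is different from $u$. It is
therefore divisible by $z^2$ or $u^3$, and has value at least $3/2$. The
equation gives $v(y^2)\ge3/2$, and hence $v(y)\ge5/4$. For the weights
$\frac34,\frac54,\frac34,\frac12$ we have $w(\Phi)=3/2$, so
$E_U^3\le16/15$. Then $cbE_U^3\le2/3$, again contrary to
\eqref{eq:testf}.

\medskip
\noindent\textbf{The type $cA/r$.}
Put $s=rv(x)$ and $s'=rv(y)$. These are positive integers, and we may
assume that $s\le s'$. The function $xy$ is invariant, so $r$ divides
$s+s'$. By \eqref{eq:cong} we have $v(z)\ge a$ and $v(u)\ge1$. Apply
Lemma~\ref{lem:degree}(b) with the weights $s/r,s'/r,a,1$. The monomial
$xy$ gives $w(\Phi)\le(s+s')/r$, so
\begin{equation}\label{eq:cA}
E_U^3\le\frac1a\Bigl(\frac1s+\frac1{s'}\Bigr).
\end{equation}

Suppose first that $s\ge2$. Convexity and $s+s'\ge r$ give
\[
\frac1s+\frac1{s'}\le\frac12+\frac1{s+s'-2}\le\frac r{2(r-2)}.
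\]
Using \eqref{eq:n} and $b<2a$, we obtain
\[
c\,b\,E_U^3\le\frac b{2a}\cdot\frac{rc}{r-2}<1,
\]
contrary to \eqref{eq:testf}.

Suppose now that $s=1$, so that $s'\ge r-1\ge n$. We claim that there is a
semi-invariant $h$ with
\begin{equation}\label{eq:h}
v(h)\le1,\qquad C\subset G_h.
\end{equation}
Granting this, \eqref{eq:n} and \eqref{eq:cA} give
\[
c\,v(h)\,E_U^3\le\frac{n-1}n\Bigl(1+\frac1n\Bigr)<1,
\]
which contradicts \eqref{eq:test}.

It remains to prove the claim. If $b\le1$, take $h=f$. Assume $b>1$, and
represent $f$ by a semi-invariant power series in $x,y,z,u$. By
\eqref{eq:cong}, the values of its monomials are congruent to $b$ modulo
$\ZZ$. Each of $y,z,u$ has value at least $a$. A monomial of $f$ of value
less than $b$ would have value at most $b-1<a$, and so would be a power of
$x$. The lowest such power would then give $v(f)<b$. Hence every monomial
of $f$ has value at least $b$.

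Since $b<2a$, a monomial of value $b$ has the form $x^i\zeta$, with
$\zeta\in\{1,y,z,u\}$. We have
\[
v(y)\equiv-\frac1r,\qquad v(z)\equiv a,\qquad v(u)\equiv0\pmod\ZZ,
\]
and $b<2a<\min\{2-1/r,\ a+1\}$. Therefore $v(\zeta)\le b$ forces
$v(\zeta)\le1$, and consequently $i\ge\ell:=r(b-1)$. We can thus write
\[
f=x^\ell h+f',\qquad v(h)=1,
\]
where $h$ is a semi-invariant polynomial and either $f'=0$ or $v(f')>b$.
The invariant meromorphic function $x^\ell h/f$ restricts to the constant
$1$ on $E_U$, and its divisor is $\ell G_x+G_h-G_f$. At a general point of
$C$, both $U$ and $E_U$ are smooth, so $G_f$ and $\ell G_x+G_h$ have the
same restriction to $E_U$ there. As $C\subset G_f$ and $C\not\subset G_x$,
it follows that $C\subset G_h$. This proves \eqref{eq:h}.
\end{proof}

\section{Proof of the plurigenus inequality and its sharpness}
\label{sec:proof}

\subsection{An irreducible moving surface}

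We assume in this subsection that $d=1$. The numbers
$e_i=A\cdot E_i|_F$ are nonnegative integers. Restrict \eqref{eq:ab} to
$F$ and intersect with $A$. Since $K_F=(K_W+M)|_F$ and $AK_F=A^2$, we
obtain
\begin{equation}\label{eq:two}
A^2-AN=AD+\sum_i a_ie_i,\qquad m\,AD\ge AN+\sum_i b_ie_i.
\end{equation}
Lemma~\ref{lem:restr} gives $AD>0$. Hence $A^2-AN$ is a positive integer.

\begin{proposition}[The restricted canonical degree]\label{prop:AD}
We have $(m+2)AD\ge AN+2$. The inequality is strict unless $A^2=AN+1$.
\end{proposition}

\begin{proof}
If $A^2\ge AN+2$, Lemma~\ref{lem:restr} gives
$(m+2)AD>(m+1)AD\ge AN+2$.

If $A^2=AN+1$, the first formula in \eqref{eq:two} reads
\[
\sum_i a_ie_i=1-AD<1.
\]
Thus $a_i<1$ whenever $e_i>0$, and Proposition~\ref{prop:local} gives
$b_i\ge2a_i$ for these indices. The second formula in \eqref{eq:two} now
gives $m\,AD\ge AN+2(1-AD)$.
\end{proof}

\begin{lemma}[The moving degree]\label{lem:AN}
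We have $AN\ge2P_m-4$.
\end{lemma}

\begin{proof}
Let $G\not\equiv0$ be a nef integral divisor on $F$ with $AG<A^2$, and put
$G_0=\sigma_*G$. The Hodge index theorem gives $AG>0$ and
\[
G^2\le G_0^2\le\frac{(AG)^2}{A^2}<AG=K_SG_0.
\]
The integers $G_0^2$ and $K_SG_0$ have the same parity. Therefore
\begin{equation}\label{eq:parity}
AG\ge G^2+2.
\end{equation}

We distinguish cases by the dimension of the image of $|M|$. If it is a
curve, then $d=1$ gives $P_m=2$, and there is nothing to prove. If it is a
surface, its degree is at least $P_m-2$. Then $N\equiv eG$, where $G$ is a
general fibre of a fibration on $F$ and $e\ge P_m-2$. As $AG\le AN<A^2$,
\eqref{eq:parity} gives $AG\ge2$, and the result follows.

If the image is a threefold, a general $C\in|N|$ is a smooth connected
curve, with $h^0(C,N|_C)\ge P_m-2$ and $N^2<2g(C)-2$. Clifford's theorem
and Riemann--Roch give $h^0(C,N|_C)\le N^2/2+1$. Thus $N^2\ge2P_m-6$, and
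we apply \eqref{eq:parity} to $G=N$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:delta}]
We may assume $P_m\ge2$. If $d\ge2$, then $d\ge P_m-1$, and
Lemma~\ref{lem:restr} gives
\[
V\ge\frac dm\Bigl(\frac d{m+d}\Bigr)^2\ge\frac{4d}{m(m+2)^2}
>\frac{2(P_m-1)}{m(m+1)(m+2)}.
\]
If $d=1$, we combine Lemma~\ref{lem:restr}, Proposition~\ref{prop:AD} and
Lemma~\ref{lem:AN}:
\[
V\ge\frac{D^2}m\ge\frac{AD}{m(m+1)}\ge\frac{AN+2}{m(m+1)(m+2)}
\ge\frac{2(P_m-1)}{m(m+1)(m+2)}.
\]
This proves \eqref{eq:main}. Equality forces $d=1$, $K_Y^2Z=0$ and
$K_S^2=AN+1=2P_m-3$. The second condition says that $Z$ is contracted on
the canonical model. A general $m$-canonical divisor there is thus the
image of $F$.

For sharpness, consider the following general hypersurfaces. They have
terminal singularities and canonical sheaf $\OO(1)$
\cite[Section 15]{IF}. The volume is the degree divided by the product of
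the weights, and the listed plurigenera are obtained by counting
monomials.
\[
\begin{array}{l|c|c|c}
X&\Vol(X)&\delta(X)&(m,P_m)\\\hline
X_{16}\subset\PP(1,1,2,3,8)&1/3&1&(1,2)\\
X_{18}\subset\PP(1,2,2,3,9)&1/6&2&(2,3)\\
X_{22}\subset\PP(1,2,3,4,11)&1/12&2&(2,2)\\
X_{28}\subset\PP(1,3,4,5,14)&1/30&3&(3,2),\ (4,3)\\
X_{30}\subset\PP(2,3,4,5,15)&1/60&4&(4,2).
\end{array}
\]
Each listed pair gives equality in \eqref{eq:main}.
Theorem~\ref{thm:delta} follows from the last three rows and the case
$m=\delta(X)$ of \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bigenus}]
Every minimal threefold of general type satisfies
\[
P_4+P_5+P_6\ge3P_2+P_3+P_7
\]
\cite[(3.9)--(3.10)]{CC1}. If $P_2>0$, then $P_7\ge P_5$ and $P_6\ge P_4$.
Hence $P_6\ge2$, and \eqref{eq:main} gives $V\ge1/168$.

For the second assertion put $\psi(t)=\frac12\{t\}(1-\{t\})$, where
$\{t\}$ is the fractional part. Reid's plurigenus formula
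\cite[Section 10]{Re} states that, for $m\ge2$,
\[
P_m=\frac{m(m-1)(2m-1)}{12}V-(2m-1)\chi(\OO_X)
+\sum r\sum_{j=1}^{m-1}\psi(j\beta/r).
\]
The outer sum runs over the points $\frac1r(1,-1,\beta)$ of the basket of
$Y$. The function $\psi$ is even and subadditive, so
$\psi(t)\le\psi(2t)+\psi(3t)$. It follows that
\[
P_4-2P_2\ge6V-\chi(\OO_X).
\]
If $P_2>0$ and $\chi(\OO_X)\le1$, then $P_4\ge2$, and \eqref{eq:main}
gives $V\ge1/60$. The hypersurface $X_{30}$ has $P_2=\chi(\OO_X)=1$ and
attains this bound.
\end{proof}

\section{Threefolds with two holomorphic two-forms}\label{sec:forms}

In this section $\pi:W\to Y$ is any projective resolution. For a Weil
divisor $L$ on $Y$, put $\deg L=K_Y^2L/V$; thus $\deg K_Y=1$.

\subsection{Moving divisors and squares of two-forms}

\begin{lemma}[The degree of a moving divisor]\label{lem:moving}
If $h^0(Y,L)\ge2$ and $\deg L\le t$, then $t(1+t)^2V\ge1$.
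\end{lemma}

\begin{proof}
Resolve the moving part of $|L|$, let $F$ be a component of a general
member, and define $F_Y$, $A$ and $D$ as before. Put $t_0=\deg F_Y$. Then
$0<t_0\le t$ and $D^2=t_0V$. The Hodge index theorem on $Y$ gives
$K_YF_Y^2\le t_0^2V$. By Lemma~\ref{lem:adj},
\[
AD\le K_Y(K_Y+F_Y)F_Y\le t_0(1+t_0)V.
\]
On $F$ we have $(AD)^2\ge A^2D^2\ge t_0V$. Hence $t_0(1+t_0)^2V\ge1$.
\end{proof}

For a nonzero form $\alpha\in H^0(W,\Omega_W^2)$ and a divisor $G$ on $W$,
put
\[
\lambda_\alpha(G)=\int_Wc_1(G)\wedge\alpha\wedge\overline\alpha,
\]
as in \cite[Section 4]{BDY}. If $G$ is prime, this is the integral of
$\alpha\wedge\overline\alpha$ over a resolution of $G$. It is then
nonnegative, and is positive exactly when $\alpha$ restricts to a nonzero
form there. It is also positive for ample $G$, and hence for big $G$. In
particular, $\lambda_\alpha(K_W)>0$.

\begin{lemma}[Extension of squares]\label{lem:squares}
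Let $\mathcal H\subset H^0(W,\Omega_W^2)$ be a two-dimensional subspace.
Let $\Delta$ be an effective divisor on $W$ such that
$\lambda_\alpha(\Delta)>0$ for every nonzero $\alpha\in\mathcal H$. Then
\[
h^0(W,2K_W+2\Delta)\ge2.
\]
\end{lemma}

\begin{proof}
Let $T$ be the reduced sum of the components of $\Delta$ whose resolutions
have positive geometric genus. Choose a smooth higher model $W_1$ on which
the strict transform $T_1$ of $T$ is smooth, possibly disconnected. By
assumption, $\mathcal H$ injects into $H^0(T_1,K_{T_1})$. Thus $T_1$ has
at least two components, or one component of geometric genus at least two.
In both cases $h^0(T_1,2K_{T_1})\ge2$. It is enough to extend these
sections to $2(K_{W_1}+T_1)$.

The divisor $K_{W_1}+T_1$ is big. Run its minimal model programme, with
outcome $(W_2,T_2)$. No component of $T_1$ is contracted, since none is
uniruled. Replace $W_1$ by a higher model, and $T_1$ by its strict
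transform, so that $\mu:W_1\to W_2$ is a log resolution. Write
\[
K_{W_1}+T_1=\mu^*(K_{W_2}+T_2)+R.
\]
The first term is nef and big. The exceptional divisor $R$ is effective,
because the initial pair is canonical and discrepancies do not decrease
in the programme.

The pushforward of $R|_{T_1}$ to the normalization of $T_2$ is minus the
different, and the different is effective. Hence $R|_{T_1}$ is exceptional
over $T_2$. By the negativity lemma, every section of $2K_{T_1}$ vanishes
along $2R|_{T_1}$. In particular, it is a section of
$2K_{T_1}-\lfloor R\rfloor|_{T_1}$. Kawamata--Viehweg vanishing gives
\[
H^1\bigl(W_1,\,2K_{W_1}+T_1-\lfloor R\rfloor\bigr)=0.
\]
Every such section therefore extends to
$2(K_{W_1}+T_1)-\lfloor R\rfloor$, and hence to $2(K_{W_1}+T_1)$.
\end{proof}

\subsection{The degeneracy divisor}

The tangent sheaf of the canonical model is semistable with respect to the
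canonical class \cite[Theorem A]{Gu}. So are its dual and its twist by the
canonical sheaf. Divisors contracted on the canonical model have degree
zero. Consequently, for $p=1,2$,
\begin{equation}\label{eq:semistable}
\OO_Y(L)\subset\Omega_Y^{[p]}\quad\Longrightarrow\quad \deg L\le\frac p3.
\end{equation}

The following construction is that of \cite[Part II]{BDY}.

\begin{proposition}[The degeneracy divisor]\label{prop:degeneracy}
Suppose that $P_3=0$. Let $\alpha_1,\alpha_2\in H^0(W,\Omega_W^2)$ be
linearly independent at a general point, and let $\mathcal H$ be their
span. There is an effective divisor $\Delta$ on $W$ such that
\[
\deg\pi_*\Delta\le\frac43,\qquad
\lambda_\alpha(\Delta)=\lambda_\alpha(K_W)\quad(0\ne\alpha\in\mathcal H).
\]
\end{proposition}

\begin{proof}
For a local frame $\nu$ of $K_W$, define vector fields $\xi_i$ by
$\iota_{\xi_i}\nu=\alpha_i$. The expression
\[
\gamma=(\iota_{\xi_1}\iota_{\xi_2}\nu)\otimes\nu
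\]
does not depend on $\nu$, and is a nonzero section of
$\Omega_W^1\otimes K_W$. Let $\Delta$ be its divisor of zeros. Then
$\OO_W(\Delta-K_W)\subset\Omega_W^1$, and \eqref{eq:semistable} gives the
bound on the degree.

The expression $\gamma\wedge d\gamma$ is a global section of $3K_W$, and
therefore vanishes. Divide $\gamma$ by local equations of $\Delta$. We
obtain integrable one-forms $\gamma_j$, without zeros in codimension one,
such that $\gamma_j=g_{jk}\gamma_k$ for a cocycle $(g_{jk})$ defining
$K_W-\Delta$.

Let $0\ne\alpha\in\mathcal H$, and write $\alpha=\iota_\xi\nu$. Since
$\iota_\xi\gamma_j=0$, contraction of $\gamma_j\wedge d\gamma_j=0$ gives
$\gamma_j\wedge\iota_\xi d\gamma_j=0$. Thus
\[
(\iota_\xi d\gamma_j)\otimes\nu=\gamma_j\otimes\eta_j
\]
for a local section $\eta_j$ of $K_W$. It is holomorphic outside
codimension two, and hence everywhere. Differentiating
$\gamma_j=g_{jk}\gamma_k$ gives
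\[
\eta_j-\eta_k=\frac{\xi(g_{jk})}{g_{jk}}\,\nu=d\log g_{jk}\wedge\alpha.
\]
Therefore $c_1(K_W-\Delta)\cup\alpha=0$ in $H^1(W,K_W)=H^{3,1}(W)$, and
$\lambda_\alpha(K_W-\Delta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Since $\chi(\OO_X)=1-q+h^{2,0}-p_g$, the inequality $\chi(\OO_X)\ge3$
implies $h^{2,0}\ge2$. Choose a two-dimensional space $\mathcal H$ of
holomorphic two-forms on $W$.

If $P_3>0$, apply Lemma~\ref{lem:squares} to a member of $|3K_W|$. It
gives $P_8\ge2$, and Theorem~\ref{thm:main} gives $V\ge1/360$.

Suppose that $P_3=0$. If $\mathcal H$ has rank one at a general point, it
consists of sections of a subsheaf $\OO_Y(L)\subset\Omega_Y^{[2]}$. Then
$h^0(Y,L)\ge2$, and $\deg L\le2/3$ by \eqref{eq:semistable}. If the rank
is two, take $\Delta$ from Proposition~\ref{prop:degeneracy} and put
$L=2K_Y+2\pi_*\Delta$. Then $h^0(Y,L)\ge2$ by Lemma~\ref{lem:squares}, and
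$\deg L\le14/3$. In both cases Lemma~\ref{lem:moving} applies with
$t=14/3$, and gives
\[
V\ge\frac{27}{4046}>\frac1{150}.\qedhere
\]
\end{proof}

\end{document}
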